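\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\begin{document}

\title{\bf Bi-Hamiltonian representations of separable systems\\ and their minimal number of Casimirs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every separable Liouville integrable system can be lifted to a Gel'fand--Zakharevich bi-Hamiltonian system, whether or not its separation relations are linear in the constants of motion. For St\"ackel systems we also solve the converse problem. Under an explicit nondegeneracy condition, an analytic St\"ackel system has a lift with chains of lengths $n_1,\dots,n_m$ near one Liouville torus if and only if the rows of its St\"ackel matrix lie on the corresponding rational normal scroll. No relation between the second Poisson tensor and the separation coordinates is assumed. This determines the minimal number of Casimirs of each such system. The degree bounds in the nondegeneracy condition are sharp.
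\end{abstract}

\section{Introduction}

Separation of variables in the Hamilton--Jacobi equation reduces a system with $n$ degrees of freedom to $n$ quadratures. In Sklyanin's formulation \cite{Sk}, it rests on $n$ relations, each of which ties one pair of canonical coordinates to the constants of motion. When these relations are affine in the constants of motion, one speaks of a St\"ackel system.

A geometric source of separation coordinates is provided by the bi-Hamiltonian systems of Gel'fand and Zakharevich (GZ) \cite{GZ1,GZ2}, through the reduction theory of Falqui and Pedroni \cite{FP}. In the opposite direction, Ibort, Magri and Marmo \cite{IMM} lifted Benenti systems to GZ systems with one Casimir. B\l aszak \cite{B} then proved that every St\"ackel system has a GZ lift. His construction groups the Hamiltonians into $m$ polynomials in the separation coordinate and adds one Casimir for each polynomial. Multi-Hamiltonian versions for separation curves of block type were obtained in \cite{MB,BM}. These are existence results for relations written in a given form. They do not say which other lifts a system has, or whether fewer Casimirs would suffice. For two \emph{nondegenerate} Poisson tensors, obstructions near a Liouville torus were found by Brouzet \cite{Br} and Fernandes \cite{Fe}; see also \cite{BB}.

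In this paper we strengthen the theorem of \cite{B} in two ways. First, we remove the St\"ackel hypothesis: every separable system has an explicit GZ lift (Theorem~\ref{lift}). Second, and this is the main result, we find all chain lengths that a lift of a nondegenerate analytic St\"ackel system can have (Theorem~\ref{main}). If a smooth lift exists near a single Liouville torus, then the separation relations can be brought to the block form of \cite{B} with the same lengths, provided the argument of the polynomials may be any function of the canonical pair. For relations quadratic in the momenta, the same conclusion follows from a local lift that is polynomial in the momenta (Theorem~\ref{poly}). We deduce a closed formula for the minimal number of Casimirs of a separation curve. Finally, we show by examples that the converse theorem is false without nondegeneracy.

\section{Separable systems and their action variables}

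Let $n\ge2$, and let $x_i=(\lambda_i,\mu_i)$ range over a connected open subset $N_i$ of the plane or of the cylinder $T^*S^1$. On $N_1\times\dots\times N_n$ we have the canonical Poisson tensor
\[
\Pi_0=\sum_{i=1}^nP_i,\qquad P_i=\partial_{\lambda_i}\wedge\partial_{\mu_i}.
\]
Our conventions are $(Y\wedge Z)\,df=Z(f)Y-Y(f)Z$ and $\{f,g\}_\pi=\langle df,\pi\,dg\rangle$. Smooth functions $H_1,\dots,H_n$ on an open subset $M$ are \emph{separable} if they satisfy relations
\begin{equation}\label{sep}
\Phi_i(x_i;H_1,\dots,H_n)=0,\quad i=1,\dots,n,\qquad \det[\partial\Phi_i/\partial H_a]\ne0 .
\end{equation}
A \emph{St\"ackel system} is given by relations
\begin{equation}\label{st}
S_i(x_i)\cdot H=\sum_{a}S_i^a(x_i)H_a=\psi_i(x_i),\qquad i=1,\dots,n,
\end{equation}
on $M=\{\det[S_i^a]\neq0\}$. Differentiating (\ref{st}) gives
\begin{equation}\label{theta}
\sum_aS_i^a\,dH_a=\theta_i,\qquad \theta_i=d\psi_i-\sum_aH_a\,dS_i^a\in\operatorname{span}(d\lambda_i,d\mu_i).
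\end{equation}
Thus the $dH_a$ are independent exactly where all $\theta_i\ne0$.

A \emph{Liouville torus} is a compact connected component of a level set of $H$ on which the $dH_a$ are independent. It is open and closed in the product of the regular parts of the curves (\ref{st}). Hence it is a product $C_1\times\dots\times C_n$ of regular closed components of these curves, which we call \emph{ovals}. The ovals persist for nearby values of $H$ and define the actions
\[
I_i(H)=\oint_{C_i(H)}\mu\,d\lambda .
\]
They are analytic if the relations are. Write $\partial_a=\partial/\partial H_a$. By Stokes' theorem, the variation of $I_i$ is the signed area swept by the oval. So for every homogeneous polynomial $P$ of degree $d\ge1$,
\begin{equation}\label{radon}
P(\partial)I_i=\pm\int\chi\,P(S_i)\,\delta^{(d-1)}(S_i\cdot H-\psi_i)\,d\lambda\,d\mu ,
\end{equation}
where the cutoff $\chi$ equals $1$ near $C_i$ and isolates it from the rest of the curve.

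Now fix a partition $\n=(n_1,\dots,n_m)$ of $n$. Label the Hamiltonians by pairs $a=(k,j)$, with $1\le k\le m$ and $1\le j\le n_k$, and put
\[
H_a=H_j^{(k)},\qquad a^-=(k,j-1),\qquad H^{(k)}(z)=\sum_{j=1}^{n_k}H^{(k)}_jz^{n_k-j}.
\]
We call $a$ \emph{inner} if $j\ge2$. The relations (\ref{st}) have \emph{block form of type} $\n$ if they read
\begin{equation}\label{block}
\sum_{k=1}^m\varphi_i^k(x_i)\,H^{(k)}(\rho_i(x_i))=\psi_i(x_i)
\end{equation}
with smooth functions $\varphi_i^k,\rho_i$. The form used in \cite{B} is the case $\rho_i=\lambda_i$. Consider the quadratic forms
\[
Q_{ab}(\xi)=\xi_{a^-}\xi_b-\xi_a\xi_{b^-},\qquad a,b\ \text{inner},
\]
and let $\Sigma_\n\subset\R^n$ be their common zero set. It is the cone over a rational normal scroll \cite{EH}.

\begin{lemma}\label{scroll}
If the relations have the form (\ref{block}), then every row $S_i$ takes values in $\Sigma_\n$. Conversely, if every $S_i$ takes values in $\Sigma_\n$, then after a constant invertible linear change of the Hamiltonians the relations have the form (\ref{block}) on open dense subsets of the $N_i$. If $S_i$ depends on $\lambda_i$ only, so do $\rho_i$ and $\varphi_i^k$.
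\end{lemma}

\begin{proof}
The $Q_{ab}(S_i)$ are the minors of the two-row matrix with columns $(S_i^{a^-},S_i^a)^T$, $a$ inner. In (\ref{block}) its first row is $\rho_i$ times the second, so the minors vanish.

Conversely, let the minors vanish. Where the matrix is nonzero, the ratio of its rows is a smooth function $\rho_i$ with values in $\R\cup\{\infty\}$. In the interior of its zero set put $\rho_i=0$. Then $S_i\cdot H$ is a combination of the $H^{(k)}(\rho_i)$, where $H^{(k)}(\infty)$ means $H_1^{(k)}$. Only countably many level sets of the $\rho_i$ have interior points. Choose a real $z_0$ different from those levels, and take as new Hamiltonians the coefficients of $z^{n_k-1}H^{(k)}(z_0+1/z)$. This replaces $\rho_i$ by $1/(\rho_i-z_0)$, which is finite on an open dense set. The function $\varphi_i^k$ is the coefficient of the new $H^{(k)}_{n_k}$.
\end{proof}

By (\ref{radon}), every quadric containing the row $S_i$ gives a differential equation for $I_i$. We shall need the converse. Consider one relation, drop the index $i$, and let $C$ be an oval. The relation is \emph{classical} if $N=J\times\R$, with $J$ an interval or a circle, and it reads
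\begin{equation}\label{cl}
S(\lambda)\cdot H=\tfrac12f(\lambda)\mu^2+\gamma(\lambda),\qquad f\ \text{nowhere zero}.
\end{equation}
We then put $\hat S=(S^1,\dots,S^n,-\gamma)$ and regard $[\hat S]$ as a curve in $\R P^n$.

We call a relation \emph{nondegenerate} at $C$ in either of the following cases.
\begin{itemize}
\item[(A)] It is classical and smooth, and $[\hat S]$ maps no interval into a line or a plane conic.
\item[(B)] It is real analytic, $C$ bounds a closed disc $D\subset N$, and $S^n=1$ after some constant linear change of the Hamiltonians. Moreover, the image of $e=(S^1,\dots,S^{n-1},\psi)$ lies in no algebraic surface of degree at most $4$, and one of the following holds:
\begin{itemize}
\item[(B1)] $e$ is an immersion on $D$;
\item[(B2)] $S$ depends on $\lambda$ only, and neither $dS/d\lambda$ nor $\psi_{\mu\mu}$ has a zero in $D$.
\end{itemize}
\end{itemize}
The normalization $S^n=1$ is the one adopted in \cite{B}. Condition (B1) holds whenever $\lambda$ and $\mu$ occur among the $S^a$, as in relations of Boussinesq type. Condition (B2) covers the exponential relations of Toda type.

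\begin{lemma}\label{rigid}
Let the relation be nondegenerate at $C$, and let $Q$ be a real quadratic form such that $Q(\partial)I=0$ near the given value of $H$. Then $Q(S)=0$ on the projection of $C$ to $J$ in case (A), and on all of $N$ in case (B).
\end{lemma}

\begin{proof}[Proof in case (A)]
Dividing (\ref{cl}) by $f$, we may take $f=1$. Put $q=Q(S)$ and $u=\hat S\cdot\hat H$, where $\hat H=(H,H_0)$. For $H_0=1$ the curve is $\mu^2=2u$.

If $C$ does not meet $\mu=0$, it is a graph over the circle $J$. Then $Q(\partial)^2I$ is a nonzero multiple of $\int_Jq^2u^{-7/2}d\lambda$, so $q=0$.

Otherwise $C$ projects onto an arc $[\lambda_-,\lambda_+]$, with $u>0$ inside and simple zeros of $u$ at the ends. These zeros depend smoothly on $\hat H$. Set
\[
K_s(\hat H)=\int_{\lambda_-}^{\lambda_+}u^s\,d\lambda .
\]
The function $K_{1/2}$ is homogeneous in $\hat H$ and is a constant multiple of $I$ on $H_0=1$. Hence $Q(\partial)K_{1/2}=0$ near the given point $\hat H^*$.

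Under the substitution $\lambda=\lambda_-+(\lambda_+-\lambda_-)y$, the function $u$ becomes $y(1-y)$ times a smooth positive function of $(y,\hat H)$. So all $\hat H$-derivatives of $K_s$ are holomorphic in $s$ for $\operatorname{Re}s>-1$. For a form $P$ of degree $d$ in $n+1$ variables and $\operatorname{Re}s>d$, differentiation under the integral gives
\begin{equation}\label{Ks}
P(\partial_{\hat H})K_s=s(s-1)\cdots(s-d+1)\int_{\lambda_-}^{\lambda_+}P(\hat S)\,u^{s-d}\,d\lambda .
\end{equation}
Evaluate this at $\hat H^*$. If $P(\hat S)$ vanishes to order at least $d$ at both ends, then $P(\hat S)u^{-d}$ is bounded, and (\ref{Ks}) continues analytically to $s=1/2$.

Let $p$ be a real quartic form such that $p(\hat S)$ vanishes to order at least $5$ at both ends. This imposes ten linear conditions on $p$. Taking $P=Q^2p^4$ and $d=20$, we obtain
\[
\int_{\lambda_-}^{\lambda_+}q^2\,p(\hat S)^4\,u^{-39/2}\,d\lambda=0 .
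\]
Suppose $q$ has no zeros on some subinterval $J'$. Then every such $p(\hat S)$ vanishes on $J'$. Writing $R_k$ for the space of restrictions to $J'$ of forms of degree $k$ in $\hat S$, we get $\dim R_4\le10$.

On the other hand, there is a point of $J'$ at which elements of $R_2$ attain each of the vanishing orders $0,\dots,5$. To see this, recall that functions whose Wronskian vanishes on an interval are linearly dependent on a subinterval. If four components of $\hat S$ have nonzero Wronskian at a point, then $R_1$ attains the orders $0,\dots,3$ there, which is enough. If not, $\hat S$ stays in a three-dimensional space on a subinterval. By (A), the six quadratic monomials in its three coordinates are independent on every smaller interval, so their Wronskian is nonzero somewhere. Taking products, we see that $R_4$ attains the orders $0,\dots,10$. Hence $\dim R_4\ge11$, a contradiction.
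\end{proof}

In case (B) we move a hyperplane section until it becomes tangent. This device is familiar from the theory of algebraically and polynomially integrable bodies \cite{Ag,ABKVY}.

\begin{proof}[Proof in case (B)]
The assertion is invariant under linear changes of $H$, so let $S^n=1$. Suppose that $q=Q(S)\not\equiv0$. Write the relation as
\[
w=\epsilon,\qquad \epsilon=H_n,\qquad w=\psi-\sum_{a<n}H_aS^a ,
\]
and put $\langle g\rangle=\oint_{C(H)}g\,ds/|\nabla w|$. Formula (\ref{radon}) becomes
\[
P(\partial)I=\pm\partial_\epsilon^{\,d-1}\langle P(S)\rangle .
\]
Apply it to multiples of $Q$. Since $S^n=1$, we find $\partial_\epsilon^{k+1}\langle q\,p(S)\rangle=0$ for every polynomial $p$ of degree at most $k$. On the oval $\psi=\epsilon+\sum_{a<n}H_aS^a$. Therefore, for fixed $H_1,\dots,H_{n-1}$ and every polynomial $p$,
\begin{equation}\label{mom}
\langle q\,p(e)\rangle\ \text{is a polynomial in $\epsilon$ of degree at most $\deg p$.}
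\end{equation}

First we perturb $H_1,\dots,H_{n-1}$ so that, in a small neighbourhood $D'$ of $D$, all critical points of $w$ are nondegenerate and lie outside $\{q=0\}$. In case (B1) let $Z=D'$. In case (B2) let $Z=D'\cap\{\psi_\mu=0\}$, which is locally a graph over $\lambda$. In both cases $e$ immerses $Z$, and $\{q=0\}$ has measure zero in $Z$. The critical points of $w$ are those of $w|_Z$, and they are nondegenerate for both functions simultaneously.

The pairs $(x,\ell)\in Z\times\R^n$ such that $x$ is critical for $\ell\cdot e|_Z$ form an $n$-manifold. Its projection to $\ell$ is singular exactly at the degenerate critical points. By Sard's theorem, and because this projection maps null sets to null sets, almost every $\ell$ has both required properties. They are invariant under scaling of $\ell$, so almost every $\ell=(-H_1,\dots,-H_{n-1},1)$ has them too.

Next we push the oval into its disc by the flow of $\pm\nabla w/|\nabla w|^2$. We obtain a maximal analytic family of ovals, along which (\ref{mom}) persists by analytic continuation. The ovals stay in the compact disc. So the family ends at a finite value $\epsilon_1$, where the ovals accumulate at a critical point $x_0$.

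If $x_0$ is a saddle, then in Morse coordinates the ovals contain branches of hyperbolas approaching their asymptotes. Since $q(x_0)\ne0$, the integral $\langle q^2\rangle$ is then unbounded as $\epsilon\to\epsilon_1$. This contradicts (\ref{mom}). Hence $x_0$ is a nondegenerate extremum, and the ovals shrink to it. Their diameter is $O(|\epsilon-\epsilon_1|^{1/2})$, and $\langle1\rangle$ stays bounded.

The complex Zariski closure of $e(N)$ is irreducible. By (B), it has dimension at least $3$ or is a surface of degree at least $5$. By its Hilbert polynomial, the functions $p(e)$ with $\deg p\le k$ span a space of dimension at least $\frac52k^2-O(k)$. Vanishing to order $2k+1$ at $x_0$ imposes only $(2k+1)(k+1)$ conditions. So for large $k$ there is a real $p$ of degree at most $k$ such that $p(e)\not\equiv0$ and $p(e)=O(|x-x_0|^{2k+1})$. Then
\[
\langle q\,p(e)^2\rangle=O(|\epsilon-\epsilon_1|^{2k+1}).
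\]
By (\ref{mom}) the left side is a polynomial of degree at most $2k$, so it is zero. As $q$ has constant sign near $x_0$, the function $p(e)$ vanishes near $x_0$, and hence identically. This is a contradiction.
\end{proof}

\section{Bi-Hamiltonian property of separable systems}

We first fix the notion of a lift. Let $U\subset M$ be open. A \emph{GZ lift of type} $\n$ of the Hamiltonians $H$ on $U$ consists of a manifold $\mathcal M$ of dimension $2n+m$, compatible Poisson tensors $\pi_0,\pi_1$, and functions $h_j^{(k)}$, $0\le j\le n_k$, with two properties. First, the polynomials
\[
h^{(k)}(z)=\sum_{j=0}^{n_k}h_j^{(k)}z^{n_k-j}
\]
are Casimirs of $\pi_1-z\pi_0$. With $c_k=h_0^{(k)}$, this means
\begin{equation}\label{chain}
\pi_0\,dc_k=0,\qquad X_a:=\pi_0\,dh_a=\pi_1\,dh_{a^-},\qquad \pi_1\,dh^{(k)}_{n_k}=0 .
\end{equation}
Here and below the indices $a,b$ have $j\geq1$. Second, the $dc_k$ are independent, and the level set $\{c=0\}$ is identified with $U$ so that $\pi_0$ restricts to $\Pi_0$ and $h_a$ to $H_a$.

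By the usual Lenard argument, (\ref{chain}) implies that all $h_j^{(k)}$ commute in both brackets. Where the $X_a$ are independent, both tensors have rank $2n$. So this is the notion of lift used in \cite{B}.

\begin{theorem}\label{lift}
Let separable Hamiltonians on $M$ be given by relations (\ref{sep}) of the form
\begin{equation}\label{nl}
\Phi_i\bigl(x_i;H^{(1)}(\rho_i),\dots,H^{(m)}(\rho_i)\bigr)=0,\qquad \rho_i=\rho_i(x_i),
\end{equation}
with arbitrary smooth $\Phi_i$ and $\rho_i$. Define $h_a(x,c)$ near $M\times\{0\}\subset M\times\R^m$ by
\begin{equation}\label{ext}
\Phi_i\bigl(x_i;h^{(1)}(\rho_i),\dots,h^{(m)}(\rho_i)\bigr)=0,\qquad h_a(x,0)=H_a(x).
\end{equation}
Together with the tensors
\[
\pi_0=\sum_iP_i,\qquad \pi_1=\sum_i\rho_iP_i+\sum_k(\pi_0\,dh_1^{(k)})\wedge\partial_{c_k},
\]
these functions form a GZ lift of type $\n$ on $M$. In particular, every separable system has a GZ lift.
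\end{theorem}

\begin{proof}
The implicit function theorem solves (\ref{ext}) near $M\times\{0\}$. Let $\varphi_i^k$ be the derivative of $\Phi_i$ with respect to the argument $h^{(k)}(\rho_i)$. Differentiating (\ref{ext}) shows that
\[
\eta_i:=\sum_k\sum_{j=0}^{n_k}\varphi_i^k\rho_i^{n_k-j}\,dh_j^{(k)}\in\operatorname{span}(d\lambda_i,d\mu_i).
\]
The matrix $[\varphi_i^k\rho_i^{n_k-j}]_{j\ge1}$ is the Jacobian of the relations, so it is invertible. Thus each $dh_a$ is a combination of the $\eta_i$ and the $dc_k$. Since $\pi_0(\eta_i,\eta_l)=0$ for all $i,l$, the functions $h_j^{(k)}$ commute with respect to $\pi_0$.

First we verify (\ref{chain}). The form $\eta_i$ annihilates both $\pi_0\,dh_1^{(k)}$ and $\partial_{c_k}$, so $\pi_1\eta_i=\rho_i\pi_0\eta_i$. With $h^{(k)}_{n_k+1}=0$, this reads
\[
\sum_k\sum_{j=0}^{n_k}\varphi_i^k\rho_i^{n_k-j}\bigl(\pi_1\,dh_j^{(k)}-\pi_0\,dh_{j+1}^{(k)}\bigr)=0 .
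\]
The terms with $j=0$ vanish by the definition of $\pi_1$. Invertibility of the Jacobian then gives all the other chain relations.

Now we verify the Jacobi identity for $\pi_z=\pi_1-z\pi_0$. The trivector $[\pi_z,\pi_z]_S$ vanishes if one of its arguments is $dh^{(k)}(z)$, because $\pi_z\,dh^{(k)}(z)=0$. It also vanishes on three covectors from $T^*M$. Indeed, functions independent of $c$ are closed under the bracket, and on them it is the bracket of $\sum_i(\rho_i-z)P_i$, a product of two-dimensional Poisson tensors. At a given point, $z^{-n_k}dh^{(k)}(z)\to dc_k$ as $z\to\infty$. So for large $z$ these covectors and $T^*M$ span the cotangent space, and the trivector is zero. Being polynomial in $z$, it is zero for all $z$.

Finally, arbitrary relations (\ref{sep}) have the form (\ref{nl}) with $\n=(1,\dots,1)$ and $\rho_i=\lambda_i$. The extended relations are then $\Phi_i(x_i;h+\lambda_ic)=0$.
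\end{proof}

\textbf{Remark.} For the block form (\ref{block}), equations (\ref{ext}) are linear and the lift is defined on all of $M\times\R^m$. If also $\rho_i=\lambda_i$, it is the lift of \cite{B}, from which the shape of $\pi_1$ is taken. Poisson tensors of the form $\sum\rho(x_i)P_i$ appear in \cite{V,BM}.

\section{Admissible chains for St\"ackel systems}

We now show that, for nondegenerate St\"ackel systems, Theorem~\ref{lift} already produces every possible type.

\begin{theorem}\label{main}
Let a real analytic St\"ackel system have a Liouville torus $T=C_1\times\dots\times C_n$, and let the $i$-th relation be nondegenerate at $C_i$ for every $i$. For any partition $\n$ the following are equivalent:
\begin{itemize}
\item[(i)] $H$ has a smooth GZ lift of type $\n$ on some neighbourhood of $T$;
\item[(ii)] $S_i(x)\in\Sigma_\n$ for all $i$ and all $x\in N_i$;
\item[(iii)] $H$ has an analytic GZ lift of type $\n$ near each Liouville torus.
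\end{itemize}
Consequently, up to constant linear changes of the Hamiltonians, a lift of type $\n$ exists near $T$ if and only if the relations have block form of type $\n$ on open dense sets. The implication (ii)$\Rightarrow$(iii) does not require nondegeneracy.
\end{theorem}

The link with Lemma~\ref{rigid} is the following statement. The constant model in its proof comes from the local theory of \cite{GZ1,GZ2}. Testing a second Poisson tensor against action variables follows the idea of \cite{Br,Fe}.

\begin{lemma}\label{act}
If $H$ has a smooth GZ lift of type $\n$ near a Liouville torus $T$, then near $H(T)$
\begin{equation}\label{wave}
Q_{ab}(\partial)I_i=0\qquad\text{for all $i$ and all inner $a,b$.}
\end{equation}
Conversely, an analytic system satisfying (\ref{wave}) has an analytic GZ lift of type $\n$ near $T$.
\end{lemma}

\begin{proof}
Suppose a lift exists. The map $(h,c)$ fibres a neighbourhood of $T$ in $\mathcal M$ into tori. The fields $X_a$ commute, are independent, and are tangent to the fibres. Let $t_a$ be the times of their flows, measured from a section. Then $(t,h,c)$ are coordinates on a covering of this neighbourhood. Going around $C_i$ gives a deck transformation $t_a\mapsto t_a+\tau_a(h,c)$. At $c=0$ the classical formula for the periods gives $\tau_a=\partial_aI_i$ \cite{Ar}.

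Each field $X_a$ is Hamiltonian for $\pi_1$, and so is a derivation of its bracket. Since it takes the functions $t_b$ to constants, all brackets $\{t_a,t_b\}_{\pi_1}$ are independent of $t$. By (\ref{chain}), we have $\{t_a,F\}_{\pi_1}=\partial F/\partial h_{a^-}$ for every function $F(h,c)$. Deck transformations preserve $\pi_1$, so
\begin{equation}\label{deck}
0=\{t_a+\tau_a,t_b+\tau_b\}_{\pi_1}-\{t_a,t_b\}_{\pi_1}=\partial_{a^-}\tau_b-\partial_{b^-}\tau_a .
\end{equation}
For inner $a,b$ no derivative in $c$ occurs here. Setting $c=0$ gives (\ref{wave}).

For the converse, we first extend an analytic solution $I$ of (\ref{wave}) to the variables $c$. Translate $H(T)$ to the origin. To a multi-index $\alpha=(\alpha_{k,j})$ attach
\[
d_k(\alpha)=\sum_j\alpha_{k,j},\qquad w(\alpha)=\sum_{k,j}j\,\alpha_{k,j}.
\]
In a derivative $\partial^\alpha I$, equations (\ref{wave}) allow us to raise $j$ by one in one factor and lower it by one in another. Take two multi-indices with the same $(d,w)$, and match their factors within each block. If the matched factors do not all agree, then one is too low and another is too high, and such a move reduces the total discrepancy. Hence $\partial^\alpha I(0)=A(d(\alpha),w(\alpha))$ for some function $A$.

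Put $A(d,w)=0$ for pairs that do not occur, and define
\[
\tilde I=\sum_\alpha A(d(\alpha),w(\alpha))\,\frac{h^\alpha}{\alpha!},
\]
where $\alpha$ now also includes the variables $h_0^{(k)}=c_k$. Cauchy's estimates give $|A(d,w)|\le CR^{|d|}\,|d|!$, so the series converges near the origin. By construction $\tilde I|_{c=0}=I$, and $\partial_{a^-}\partial_b\tilde I=\partial_a\partial_{b^-}\tilde I$ for \emph{all} $a,b$.

In the coordinates $(t,h,c)$ take the constant tensors
\begin{equation}\label{model}
\pi_0=\sum_a\partial_{t_a}\wedge\partial_{h_a},\qquad \pi_1=\sum_a\partial_{t_a}\wedge\partial_{h_{a^-}} .
\end{equation}
They are compatible and satisfy (\ref{chain}). The $n$ translations $t_a\mapsto t_a+\partial_a\tilde I_i$ preserve $\pi_0$, and they preserve $\pi_1$ by the computation (\ref{deck}). Near the origin they generate a lattice in each fibre, so both tensors descend to the quotient. By the Liouville--Arnold theorem \cite{Ar}, the part $c=0$ of this quotient is isomorphic to a neighbourhood of $T$ with its Hamiltonians.
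\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i). Lemma~\ref{act} gives (\ref{wave}). Lemma~\ref{rigid} then gives $Q_{ab}(S_i)=0$ on a nonempty open subset of $N_i$, and hence on $N_i$. This is (ii). Assume (ii). By (\ref{radon}), the actions of any Liouville torus satisfy (\ref{wave}), so Lemma~\ref{act} gives (iii). Clearly (iii) implies (i). The statement on block forms follows from Lemma~\ref{scroll}.
\end{proof}

\textbf{Remark.} The model (\ref{model}) provides lifts of every type near any regular \emph{point}. By Lemma~\ref{act}, every type also becomes possible near a torus if the $H_a$ are replaced by the actions. So the theorem cannot be localized to a point, and it cannot allow arbitrary nonlinear changes of the Hamiltonians. For relations of class (A) that are only smooth, the proof still shows that (i) forces $S_i\in\Sigma_\n$ along $C_i$.

Many classical systems, such as free motion in flat space, have no Liouville tori. For them, polynomial dependence on the momenta can replace compactness. The argument uses the link between singular points and Poisson pencils studied by Bolsinov and Oshemkov \cite{BO}.

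\begin{theorem}\label{poly}
Consider smooth classical relations over a product of intervals $J=J_1\times\dots\times J_n$ on which $\det S\ne0$. Assume that no $[\hat S_i]$ maps an interval into a line. If $H$ has a GZ lift of type $\n$ on $T^*J\times\R^m$, with $\pi_0=\Pi_0$ and with $\pi_1$ and the $h_a$ polynomial in the momenta, then every $S_i$ takes values in $\Sigma_\n$. Conversely, if every $S_i$ takes values in $\Sigma_\n$, then after a constant linear change of the Hamiltonians such a lift exists over an open dense subset of $J$.
\end{theorem}

\begin{proof}
The converse follows from Lemma~\ref{scroll} and Theorem~\ref{lift}.

For the direct statement, take $f_l=1$ and put $u_l=S_l\cdot H-\gamma_l$. Then $\theta_l=\mu_l\,d\mu_l-u_l'\,d\lambda_l$, where the prime is the $\lambda_l$-derivative at fixed $H$. The identities (\ref{theta}) and (\ref{chain}) are polynomial in the momenta, so they hold for complex momenta.

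Fix $i$. For each $l\ne i$ choose $\lambda_l$ such that $\hat S_l$ and $\hat S_l'$ span a two-dimensional space $E_l$. By hypothesis, for a dense set of $\lambda_i$ the vectors $S_i,S_i'$ are independent and $\hat S_i$ lies in none of the $E_l$. For such $\lambda_i$, the equations $u_i=u_i'=0$ define an affine subspace of codimension two in the space of values of $H$. The functions $u_l,u_l'$ cannot both vanish on it, since then $E_l=\operatorname{span}(\hat S_i,\hat S_i')$. Choose $H$ generic in this subspace, and put $\mu_l=\sqrt{2u_l}$ for all $l$ and $c=0$.

At the resulting point $\theta_i=0$, while $\theta_l\ne0$ for $l\ne i$. By (\ref{theta}), a relation $\sum\xi_aX_a=0$ holds there only if $\xi$ is a multiple of $S_i$. Also $\sum_aS_i^a\,dh_a=\sum_k\sigma_k\,dc_k$ at this point, for some numbers $\sigma_k$. Applying $\pi_1$ gives
\[
\sum_{a\ \mathrm{inner}}S_i^{a^-}X_a-\sum_k\sigma_kX_{(k,1)}=0 .
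\]
Hence there is a number $\rho$ with $S_i^{a^-}=\rho S_i^a$ for all inner $a$. Thus $S_i(\lambda_i)\in\Sigma_\n$ on a dense set, and so everywhere.
\end{proof}

Let $m_{\min}$ be the least number of Casimirs in a GZ lift near $T$, with constant linear changes of the Hamiltonians allowed. By Theorem~\ref{main}, it is the least $m$ such that a linear image of some $\Sigma_{(n_1,\dots,n_m)}$ contains all rows of the St\"ackel matrix. Since $\Sigma_{(2,1,\dots,1)}=\R^n$, we always have $m_{\min}\le n-1$. When the relations are $n$ copies of one \emph{separation curve} $S\cdot H=\psi$, there is a closed formula.

\begin{corollary}
Consider an analytic separation curve whose system has a Liouville torus. Assume that the curve is either classical or nondegenerate at one oval of the torus. Let $V=\operatorname{span}(S^1,\dots,S^n)$. Then
\begin{equation}\label{min}
m_{\min}=n-\max_\rho\dim V_\rho,\qquad V_\rho=\{g\in V:\rho g\in V\},
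\end{equation}
where $\rho$ runs over the nonconstant quotients of real analytic functions on $N$.
\end{corollary}

\begin{proof}
All rows are given by the same functions, so one nondegenerate oval suffices in the proof of Theorem~\ref{main}. If (ii) holds with $m<n$, then $\rho=S^{a^-}/S^a$ is the same for all inner $a$. It is nonconstant because the $S^a$ are linearly independent, and $\dim V_\rho\ge n-m$.

Conversely, let $\rho$ be nonconstant. The complexified maps $g\mapsto(s\rho-t)g$ from $V_\rho$ to $V$ are injective for all $(s:t)\in\mathbb CP^1$. So the Kronecker normal form of this pencil \cite{Ga} consists only of blocks of sizes $n_k\times(n_k-1)$, and there are $n-\dim V_\rho$ of them. In other words, $V$ has a basis $\varphi^k\rho^{\,j}$, $0\le j<n_k$. In this basis (ii) holds.

It remains to treat a classical curve that violates (A). The $S^a$ are independent on every interval, so $n\le3$. If $n=2$, then (ii) holds with $\n=(2)$. If $n=3$, then $[S]$ lies on an irreducible real conic, so (ii) holds with $\n=(3)$ in a suitable basis. In both cases the two sides of (\ref{min}) equal $1$.
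\end{proof}

\section{Examples}

We compute $m_{\min}$ for two families of curves and then test the nondegeneracy conditions. In the first two examples $V$ is spanned by the monomials with exponents in a set $A\subset\mathbb Z^2$ of $n$ points. Then (\ref{min}) becomes
\begin{equation}\label{comb}
m_{\min}=n-\max_{v\ne0}|A\cap(A+v)| ,
\end{equation}
the least number of arithmetic progressions with a common step into which $A$ can be split.

Indeed, a monomial $\rho$ with exponent $v$ has $\dim V_\rho=|A\cap(A+v)|$. For the opposite inequality, note that $\rho$ is rational whenever $V_\rho\ne0$. Subtracting a constant from $\rho$ does not change $V_\rho$, so we may assume that its lexicographically leading exponent $v$ is nonzero. The nonzero elements of $V_\rho$ have exactly $\dim V_\rho$ distinct leading exponents, and all of them lie in $A\cap(A-v)$.

\medskip
\noindent\textbf{Example 1.}\\
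For $A\subset\mathbb Z$ and $\lambda>0$ consider the analytic curve
\[
\sum_{r\in A}H_r\lambda^r=\tfrac12f(\lambda)\mu^2+\gamma(\lambda).
\]
Liouville tori exist, for instance, when $f=1$, $\gamma=\prod_{l=1}^{2n}(\lambda-l)$ and $H=0$. For $n\geq3$, Theorem~\ref{poly} shows that (\ref{comb}) is also the minimum for local lifts polynomial in the momenta, whether or not tori exist.

For $A=\{0,2,\dots,2n-2\}$, grouping into polynomials in $\lambda$ uses $n$ Casimirs, but $m_{\min}=1$, attained with $\rho=\lambda^2$. For $A=\{0,2,3\}$, which is Example~2 of \cite{B}, the two Casimirs used there cannot be reduced to one. For $A=\{0,1,3,7,\dots,2^{n-1}-1\}$ all differences are distinct, so $m_{\min}=n-1$.

\medskip
\noindent\textbf{Example 2.}\\
Let $A\subset\mathbb Z_{\ge0}^2$ be a Young diagram with $r\ge2$ rows, $s\ge2$ columns and $n\ge6$ points. On $\R^2$ consider
\[
\sum_{\alpha\in A}H_\alpha\lambda^{\alpha_1}\mu^{\alpha_2}=\psi(\lambda,\mu),
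\]
where $\psi$ is any analytic function for which a Liouville torus exists. One may take the product of the equations of $n$ small circles with generic centres.

Since $1,\lambda,\mu\in V$, the map $e$ is an immersion. We have $\psi\notin V$, for otherwise $H$ would be constant. So the image of $e$ affinely spans $\R^n$. An irreducible surface spanning $n$-space has degree at least $n-1\ge5$ \cite{EH}, and therefore (B) holds. A line that is not parallel to the first column meets it in at most one point, so (\ref{comb}) gives
\[
m_{\min}=\min(r,s).
\]
In particular, take $A=\{\alpha_1+\alpha_2\le d-3\}$ with $d\ge5$, which corresponds to the holomorphic differentials of a smooth plane curve of degree $d$. Then exactly $d-2$ Casimirs are needed.

\medskip
\noindent\textbf{Example 3.}\\
Let $n=3$, and take the relations
\begin{align*}
(\lambda_1^2+\kappa\mu_1+\sigma)H_1+\lambda_1H_2+H_3&=\tfrac12\mu_1^2,\\
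\lambda_i^2H_1+\lambda_iH_2+H_3&=\tfrac12\mu_i^2+\gamma_i(\lambda_i),\qquad i=2,3,
\end{align*}
with $(\kappa,\sigma)=(0,-1)$ or $(1,0)$. At $H=(-1,0,\sigma-\frac12\kappa^2+\varepsilon)$, with $\varepsilon>0$ small, the first curve is a small ellipse around $(0,-\kappa)$. Choose quartic polynomials $\gamma_2,\gamma_3$ so that the other two curves at this value of $H$ are $\frac12\mu^2+(\lambda\mp1)^4=\varepsilon$. On the three ovals the rows of $S$ are close to $(-1,0,1)$ and $(1,\pm1,1)$, which are independent. So the ovals form a Liouville torus.

The last two relations satisfy (A). Their rows lie on the conic $\xi_1\xi_3=\xi_2^2$ and on no other conic. The first row does not lie on it. Hence (ii) fails for $\n=(3)$ after every linear change of the Hamiltonians. However, the area of the ellipse is
\[
I_1=\frac{\pi\sqrt2}{\sqrt{-H_1}}\Bigl(H_3+\sigma H_1+\tfrac12\kappa^2H_1^2-\frac{H_2^2}{4H_1}\Bigr),
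\]
and it satisfies $\partial_1\partial_3I_1=\partial_2^2I_1$. The actions $I_2,I_3$ satisfy the same equation by (\ref{radon}). By Lemma~\ref{act}, a lift with one Casimir exists near the torus.

For $(\kappa,\sigma)=(0,-1)$, the first relation is classical and $[\hat S_1]$ is a smooth conic. For $(\kappa,\sigma)=(1,0)$, it meets every requirement of (B) except the degree bound: $e$ embeds the plane as the quartic surface $2e_3=(e_1-e_2^2)^2$. Thus neither the degree $2$ in (A) nor the degree $4$ in (B) can be lowered.

\section{Summary}

We have shown that a GZ bi-Hamiltonian lift exists for every separable system, including those whose separation relations are nonlinear in the Hamiltonians. For nondegenerate analytic St\"ackel systems, the types of lifts near a Liouville torus are exactly the types of rational normal scrolls that contain the rows of the St\"ackel matrix. After a linear change of the Hamiltonians, each of these types is realized on an open dense set by the formulas of Theorem~\ref{lift}. For analytic classical separation curves, the minimal number of Casimirs is given by (\ref{min}) with no nondegeneracy assumption.

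The scroll criterion does not extend to all St\"ackel systems, as Example~3 shows. For analytic relations outside (A) and (B), the necessary and sufficient condition we have is the system (\ref{wave}) for the actions. We do not know whether the regularity assumptions (B1) and (B2) can be removed.

\end{document}
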